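\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\TSP}{\operatorname{TSP}}

\title{Server problems and short tours for permutation classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several classical optimization problems have much cheaper solutions when the input avoids a permutation pattern. Berendsohn, Kozma, and Opler showed that $k$ servers can serve $n$ pattern-avoiding requests in the unit interval at cost $n^{O(1/\log k)}$, and that $n$ pattern-avoiding points in the unit square have a tour of length $O(\log n)$. Both bounds can be far from the truth, and the correct order for a given permutation class was known only in special cases.

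We determine the order of both costs for every permutation class. For each fixed $k$, the $k$-server cost is either bounded or $\Theta(n^{1/t})$ for an integer $t\le k$. We give an explicit formula for $t$ when one pattern is forbidden, and an algorithm for $t$ when finitely many are. The formula reveals infinitely many regimes between the known exponents $1/k$ and $1/\log k$. We also prove that tours have bounded length if and only if the class contains none of $\Av(132)$, $\Av(213)$, $\Av(231)$, and $\Av(312)$.
\end{abstract}

\section{Introduction}

The worst inputs for an optimization problem often look like a grid or like random noise, and so worst-case bounds say little about structured inputs. When the input is a sequence or a planar point set, a very general way to express that it has structure is to forbid an order pattern. This single assumption leads to linear bounds for sorting \cite{Op} and for searching in binary search trees \cite{BKO,DMWY}, where its study was begun in \cite{CGKMS}. In this paper, we determine its effect on two problems in which the cost is a distance traveled.

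All point sets we consider are finite subsets of the plane in which no two points share a coordinate. The relative order of the $y$-coordinates, read from left to right, is a permutation. We identify a sequence $y_1,\dots,y_n$ of distinct numbers with the set of points $(i,y_i)$. A point set \emph{contains} a permutation $\pi$ if one of its subsets has relative order $\pi$, and otherwise it \emph{avoids} $\pi$. A \emph{permutation class} is a nonempty family of permutations of positive length that is closed under taking subpermutations. It is \emph{proper} if it omits some permutation. We write $\Av(\pi)$ for the class of permutations avoiding $\pi$, and say that a point set is in a class if its permutation is.

In the \emph{$k$-server problem} \cite{MMS} on the line, $k$ servers start at $0$ and a sequence $X$ of requests in $[0,1]$ is given. The requests are handled in order, each by moving a server to it. Let $\OPT_k(X)$ be the least possible total distance moved, and let $\OPT_k(\C,n)$ be its supremum over sequences of length at most $n$ in the class $\C$. Similarly, let $\TSP(\C,n)$ be the supremum of the length of a shortest tour, over sets of at most $n$ points of $[0,1]^2$ in $\C$. Unless stated otherwise, implied constants may depend on $\C$ and $k$. For the class of all permutations, these two quantities have order $n$ and $\sqrt n$.

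Berendsohn, Kozma, and Opler \cite{BKO} discovered that both drop sharply in every proper class. Using a refinement of the decomposition of Guillemot and Marx \cite{GM}, they proved that $\OPT_k(\Av(\pi),n)\le k^{O(1)}n^{O_\pi(1/\log k)}$. They showed that the order $1/\log k$ of the exponent is correct for almost all $\pi$, while for $\pi=231$ the exponent has order $1/k$. They further proved that $\TSP(\Av(\pi),n)=O(\log n)$, that this can be tight, and that the costs are bounded for certain smaller classes. This leaves open the problem of classifying permutation classes by cost. What is the exponent for a given pattern and a given number of servers? Can it have order strictly between $1/k$ and $1/\log k$? Which classes have tours of bounded length, and can the length be unbounded but $o(\log n)$?

We answer all of these questions. The $k$-server cost turns out to be controlled by the following configurations.

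\begin{dfn}[Alternation]\label{def:alt}
Let $m$ be a positive integer. For every $t\ge0$, a single point is an \emph{$(m,t)$-alternation of weight $1$}. For $t\ge1$ and $s\ge2$, a union of \emph{blocks} $A_{ij}$, with $i\in[s]$ and $j\in[m]$, is an \emph{$(m,t)$-alternation of weight $\ell_1+\dots+\ell_s$} if
\begin{itemize}
\item each $A_{ij}$ is an $(m,t-1)$-alternation of weight $\ell_i$,
\item $A_{ij}$ lies entirely below $A_{i'j'}$ whenever $i<i'$, and
\item $A_{ij}$ lies entirely to the left of $A_{i'j'}$ whenever $j<j'$.
\end{itemize}
We say that $A_{ij}$ is in \emph{row} $i$ and \emph{column} $j$. For a class $\C$, let $\kappa_\C(t)$ be the supremum of the integers $\ell$ such that, for every $m$, some $(m,t)$-alternation of weight $\ell$ is in $\C$.
\end{dfn}

For example, an $(m,1)$-alternation of weight $s\ge 2$ has one point in each cell of a grid with $s$ rows and $m$ columns. Note that $\kappa_\C(0)=1$. Our first result gives the order of the cost for every class and every number of servers.

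\begin{thm}\label{thm:main}
Let $\C$ be a permutation class and $k$ a positive integer. If $\kappa_\C(t)\le k$ for all $t$, then $\OPT_k(\C,n)=\Theta(1)$. Otherwise, the least $t$ with $\kappa_\C(t)>k$ satisfies $1\le t\le k$, and
\[\OPT_k(\C,n)=\Theta(n^{1/t}).\]
\end{thm}

In particular, no class has a cost such as $n^{2/3}$, $\sqrt n\log n$, or $\log n$. The double coverage algorithm is $k$-competitive on the line \cite{CKPV}, so the same orders are achieved online and with no knowledge of $\C$.

When a single pattern is forbidden, $\kappa_\C$ has a simple description. An \emph{interval} of a permutation is a nonempty set of consecutive values that occupy consecutive positions.

\begin{dfn}[Chain numbers of a permutation]
Let $\pi$ have length $p\ge2$. For $j\in[p-1]$, let $I_j$ be the smallest interval of $\pi$ containing the values $j$ and $j+1$. Let $z_\pi(t)$ be the number of sequences $(j_1,\dots,j_t)\in[p-1]^t$ with $I_{j_1}\supseteq I_{j_2}\supseteq\dots\supseteq I_{j_t}$. In particular, $z_\pi(0)=1$.
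\end{dfn}

\begin{thm}\label{thm:principal}
For every permutation $\pi$ of length at least two and every $t\ge0$, we have $\kappa_{\Av(\pi)}(t)=z_\pi(t)$.
\end{thm}

Let $e_k(\pi)$ be the exponent of $n$ in $\OPT_k(\Av(\pi),n)$. It is thus the reciprocal of the least $t$ with $z_\pi(t)>k$, or zero if there is no such $t$. The table gives some examples, the first of which was treated in \cite{BKO}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\pi & z_\pi(t) & 1/e_k(\pi)\\ \hline
231 & t+1 & k\\
1324,\ 1432,\ 2143 & 2t+1 & \lceil k/2\rceil\\
1342 & \binom{t+2}{2} & \sqrt{2k}+O(1)\\
2413 & 3^t & \lfloor\log_3k\rfloor+1
\end{array}
\]

To describe the general behavior, we recall the substitution decomposition (see \cite{AA}). The \emph{sum} $\alpha\oplus\beta$ places $\beta$ above and to the right of $\alpha$, and the \emph{skew sum} $\alpha\ominus\beta$ places it below and to the right. A permutation is \emph{simple} if its only intervals are the singletons and the whole set. Each permutation of length at least two can be written in exactly one of three ways: as a sum of two or more parts that are not sums, as a skew sum of two or more parts that are not skew sums, or as a simple permutation of length at least four with each entry replaced by a part. Repeating this in the parts gives the \emph{decomposition tree}. Its \emph{depth} is the largest number of internal nodes on a path from the root to a leaf. A permutation is \emph{separable} if the third case never occurs.

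\begin{cor}\label{cor:growth}
Let $\pi$ be a fixed permutation of length $p\ge3$.
\begin{enumerate}[(a)]
\item For every $k$, we have $e_k(\pi)\le1/(\lfloor\log_{p-1}k\rfloor+1)$, with equality if $\pi$ is simple.
\item If $\pi$ is separable of depth $h\ge2$, then $e_k(\pi)=\Theta(k^{-1/(h-1)})$ as $k\to\infty$.
\item If $\pi$ is not separable, and the longest simple permutation in its decomposition tree has length $q$, then $e_k(\pi)=(1+o(1))\log(q-1)/\log k$ as $k\to\infty$.
\end{enumerate}
\end{cor}

Part (b) shows that the exponent can have order $k^{-1/r}$ for every positive integer $r$. With several forbidden patterns we do not have a formula, but the exponent can still be computed.

\begin{thm}\label{thm:decide}
There is an algorithm which, given $k$ and a finite list of patterns defining a class $\C$ by avoidance, decides whether $\OPT_k(\C,n)$ is bounded and otherwise finds its exponent.
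\end{thm}

Our last result is the classification for tours. It also identifies the classes in which finitely many servers achieve bounded cost.

\begin{thm}\label{thm:tsp}
For a proper permutation class $\C$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\C$ contains none of the classes $\Av(132)$, $\Av(213)$, $\Av(231)$, $\Av(312)$.
\item $\TSP(\C,n)=O(1)$.
\item $\OPT_k(\C,n)=O(1)$ for some $k$.
\end{enumerate}
If they fail, then $\TSP(\C,n)=\Theta(\log n)$.
\end{thm}

The upper bounds share one idea. We cut the input by vertical lines into as few pieces as possible, subject to each piece being easy to handle by induction. The union of two neighboring pieces is then not easy, and so it contains a witness to this. Many witnesses in matching positions would combine into a configuration that the class excludes. This limits either the number of pieces or the number of pieces meeting any one horizontal line.

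To find witnesses in matching positions, we apply the Marcus--Tardos theorem on each level of a nested partition. Fox and Wei \cite{FW} applied that theorem level by level to bound the earth mover's distance between permutations. D\"urr, Merino, W\k{e}grzycki, and Yingchareonthawornchai \cite{DMWY} used it to cut an access sequence into time intervals that visit few ranges of keys. Recursive constructions giving lower bounds for particular classes appear in \cite{BKO}.

\section{Alternations and colorings of point sets}

We begin by rephrasing the server problem. A \emph{$k$-coloring} of a point set uses at most $k$ colors. Given a coloring, join the points of each color from left to right by a path. The \emph{variation} of the coloring is the sum, over all edges of these paths, of the absolute difference between the $y$-coordinates of the endpoints. Let $V_k(X)$ be the least variation of a $k$-coloring of $X$. Coloring each request by the server that handles it shows that
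\[V_k(X)\le\OPT_k(X)\le V_k(X)+k.\]

A \emph{slice} of a point set is a nonempty subset whose points are consecutive from left to right. A horizontal line \emph{splits} a set if the set has points on both sides of it. We use this term only for lines that miss all points under consideration. The \emph{crossing number} of a coloring is the largest number of edges crossed by one such line. If all $y$-coordinates are in $[0,1]$, then integrating over the height of the line shows that the variation is at most the crossing number.

\begin{lem}\label{lem:glue}
Let $Y$ be partitioned, from left to right, into slices $P_1,\dots,P_N$, each having a $K$-coloring with crossing number at most $\gamma$. Suppose each horizontal line splits $P_i\cup P_{i+1}$ for at most $D$ indices $i$. Then $Y$ has a $K$-coloring with crossing number at most $(D+1)\gamma+DK$.
\end{lem}
\begin{proof}
Use the same $K$ colors in all slices, and fix a horizontal line. It splits at most $D+1$ slices, so it crosses at most $(D+1)\gamma$ edges inside slices. If it crosses an edge from $P_i$ to $P_{i'}$ with $i<i'$, then it splits $P_h\cup P_{h+1}$ for some $i\le h<i'$. Different edges of the same color give different $h$. Hence it crosses at most $DK$ edges between slices.
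\end{proof}

We next record some properties of alternations.

\begin{lem}\label{lem:basic}
Let $A$ be an $(m,t)$-alternation of weight $\ell$.
\begin{enumerate}[(a)]
\item $|A|\le\ell m^t$.
\item $A$ is an $(m,t')$-alternation of weight $\ell$ for every $t'\ge\min(t,\ell-1)$.
\item $A$ contains an $(m',t)$-alternation of weight $\ell'$ whenever $1\le m'\le m$ and $1\le\ell'\le\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
All three are clear for a single point, and we use induction on $t$. Part (a) follows by summing over the blocks. Part (b) holds because each block has weight at most $\ell-1$. For (c), keep $m'$ columns, write $\ell'=\sum\ell_i'$ with $0\le\ell'_i\le\ell_i$, discard the rows with $\ell_i'=0$, and shrink the remaining blocks by induction. If just one row remains, take one of its blocks and use (b).
\end{proof}

Let $w_{m,t}(Y)$ be the largest weight of an $(m,t)$-alternation contained in $Y$, with $w_{m,t}(\emptyset)=0$. By Lemma \ref{lem:basic}, it is nondecreasing in $t$, and
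\begin{equation}\label{eq:kappa}
\kappa_\C(t)\le k\quad\Longleftrightarrow\quad\text{there is an $m$ such that $w_{m,t}(Y)\le k$ for all $Y$ in $\C$.}
\end{equation}

We use the theorem of Marcus and Tardos \cite{MT} in the following form. It is obtained by applying their bound to the $0$--$1$ matrix that records the occupied cells.

\begin{thm}[Marcus--Tardos]\label{thm:MT}
For each permutation $\pi$ there is a positive integer $c=c(\pi)$ with the following property. In any grid formed by $B$ vertical strips and $B$ horizontal strips, a point set avoiding $\pi$ meets at most $cB$ cells.
\end{thm}

\section{The $k$-server problem for a general class}

In this section we prove Theorem \ref{thm:main}. By Lemma \ref{lem:basic}(b) and (c), if $\kappa_\C(t)>k$ for some $t$, then $\kappa_\C(k)>k$. Also, $1\le\OPT_k(\C,n)\le n$. It therefore suffices to prove the following three assertions.
\begin{enumerate}
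\item If $\kappa_\C(t)>k$, then $\OPT_k(\C,n)=\Omega(n^{1/t})$.
\item If $d\ge1$ and $\kappa_\C(d)\le k$, then $\OPT_k(\C,n)=O(n^{1/(d+1)})$.
\item If $\kappa_\C(k)\le k$, then $\OPT_k(\C,n)=O(1)$.
\end{enumerate}
Each has its own subsection.

\subsection{When $\kappa_\C(t)>k$}

We show that the vertical axis can be stretched so that an alternation of weight $\ell$ is expensive for fewer than $\ell$ servers. For a nondecreasing function $g$, the \emph{$g$-variation} of a coloring is its variation after each $y$-coordinate is replaced by $g(y)$. It is additive in $g$, and it does not increase when the coloring is restricted to a subset.

\begin{lem}\label{lem:lower}
For each $(m,t)$-alternation $A$ of weight $\ell$ there is a nondecreasing $g:\mathbb R\to[0,\ell-1]$ such that every coloring of $A$ with fewer than $\ell$ colors has $g$-variation at least $m$.
\end{lem}
\begin{proof}
We use induction on $t$. For a single point there is no such coloring, and we take $g=0$. Otherwise, let $g_{ij}$ be the function for the block $A_{ij}$, and let $b_i$ be a height strictly between rows $i$ and $i+1$. Put
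\[g(y)=|\{i\in[s-1]:b_i<y\}|+\frac1m\sum_{i=1}^s\sum_{j=1}^mg_{ij}(y).\]
Then $0\le g\le s-1+\sum_i(\ell_i-1)=\ell-1$.

Consider a coloring with fewer than $\ell$ colors, and a column $j$. If some $A_{ij}$ receives fewer than $\ell_i$ colors, then the term $g_{ij}/m$ contributes at least $1$ to the $g$-variation of this column. If not, then some color occurs in two different blocks of the column, and the first term of $g$ contributes at least $1$. The $m$ columns are disjoint slices, so the total is at least $m$.
\end{proof}

\begin{proof}[Proof of the first assertion]
Let $n\ge k+1$ and $m=\lfloor(n/(k+1))^{1/t}\rfloor$. Take an $(m,t)$-alternation of weight $k+1$ in $\C$, with $y$-coordinates in $[0,1]$. It has at most $n$ points. With $g$ as in Lemma \ref{lem:lower}, replace each $y$ by $(y+g(y))/(k+1)$. This map is strictly increasing with values in $[0,1]$, so the new set $X$ is a request sequence in $\C$. It satisfies $V_k(X)\ge m/(k+1)$.
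\end{proof}

\subsection{When $\kappa_\C(d)\le k$}

\paragraph{Proof outline.}
We divide $[0,1]$ into nested intervals on $d$ levels, each interval having $B$ children, where $B$ has order $n^{1/(d+1)}$. On level $j$, a set $Y$ of requests is given $w_{m,j}(Y)$ servers. We cut $Y$ into slices, during each of which these servers can be shared among the children so that every child has enough. A server moves between children only when a new slice begins. The next lemma shows that $O(B)$ slices suffice, however large $Y$ is. As a result, each level costs $O(B)$.

\begin{lem}\label{lem:slices}
Let $m,j,\ell$ be positive integers, and let $Y$ avoid $\pi$ and satisfy $w_{m,j}(Y)\le\ell$. Let $S_1,\dots,S_B$ be disjoint horizontal strips covering $Y$. Then $Y$ can be partitioned into at most $2m(\ell+1)^{c(\pi)}B$ slices $P$, each satisfying
\begin{equation}\label{eq:budget}
\sum_{u=1}^Bw_{m,j-1}(P\cap S_u)\le\ell.
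\end{equation}
\end{lem}
\begin{proof}
Single points satisfy (\ref{eq:budget}). Take a partition $P_1,\dots,P_N$ into as few slices satisfying (\ref{eq:budget}) as possible. For $i\le N/2$, the slice $Q_i=P_{2i-1}\cup P_{2i}$ violates (\ref{eq:budget}). We can therefore assign to $Q_i$ a vector $(a_1,\dots,a_B)$ of nonnegative integers with
\[\sum_ua_u=\ell+1\qquad\text{and}\qquad a_u\le w_{m,j-1}(Q_i\cap S_u)\le\ell.\]
At least two of its entries are nonzero.

No vector is assigned to $m$ different slices $Q_i$. Indeed, these slices would be the columns, and the strips with $a_u>0$ the rows, of an $(m,j)$-alternation of weight $\ell+1$ in $Y$.

Let $c=c(\pi)$ and $L=m(\ell+1)^c$. Any $L$ of the $Q_i$ together meet more than $c$ strips, since a set of at most $c$ strips supports at most $(\ell+1)^c$ of the vectors. If $N\ge2LB$, then we can form $B$ vertical strips, each containing $L$ consecutive $Q_i$. The set $Y$ meets more than $cB$ cells of the resulting grid, contrary to Theorem \ref{thm:MT}. Hence $N<2LB$.
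\end{proof}

\begin{proof}[Proof of the second assertion]
By (\ref{eq:kappa}), there is an $m$ with $w_{m,d}\le k$ throughout $\C$. In particular, $\C$ omits some permutation $\pi$. Set
\[D=2m(k+1)^{c(\pi)},\qquad R=\lceil n^{1/(d+1)}\rceil,\qquad B=2R,\qquad\delta=R^{-d}.\]
Let $X$ be a sequence of at most $n$ requests in $\C$. Cut $[0,1]$ at the multiples of $\delta$, and make fewer than $R^d$ further cuts so that each piece holds at most $R$ requests. This gives at most $2R^d\le B^d$ horizontal strips of height at most $\delta$, which we call \emph{elementary}.

\begin{claim}\label{claim:levels}
Let $0\le j\le d$ and $1\le\ell\le k$. If $Y\subseteq X$ is covered by at most $B^j$ consecutive elementary strips and $w_{m,j}(Y)\le\ell$, then $V_\ell(Y)\le(2kD)^jB^{j+1}\delta$.
\end{claim}
\begin{proof}[Proof of the claim]
For $j=0$, a single color has variation at most $R\delta$. Let $j\ge1$. Group the elementary strips into $B$ strips $S_u$, possibly empty, each made of at most $B^{j-1}$ consecutive ones. Lemma \ref{lem:slices} partitions $Y$ into at most $DB$ slices.

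In each slice $P$, color every nonempty set $P\cap S_u$ by induction, with $w_{m,j-1}(P\cap S_u)$ colors. By (\ref{eq:budget}), there are at most $k$ such sets, and we can give them disjoint subsets of $[\ell]$ as colors. In the resulting coloring of $Y$, at most $kDB$ edges join different slices, and each contributes at most $B^j\delta$. Thus
\[V_\ell(Y)\le kDB\cdot(2kD)^{j-1}B^j\delta+kDB\cdot B^j\delta\le(2kD)^jB^{j+1}\delta.\qedhere\]
\end{proof}

Taking $j=d$, $\ell=k$, and $Y=X$ gives $V_k(X)\le(2kD)^d2^{d+1}R=O(n^{1/(d+1)})$.
\end{proof}

\begin{rem}
The upper bound in Corollary \ref{cor:growth}(a) holds with a constant that is polynomial in $k$. If $\pi$ has length $p\ge3$, then every set avoiding $\pi$ has $w_{p,1}\le p-1$. Lemma \ref{lem:slices} with $j=1$ then gives at most $D'B$ slices that each meet at most $p-1$ strips, where $D'=2p^{c(\pi)+1}$. Using these slices and $(p-1)^j$ colors on level $j$, the proof of Claim \ref{claim:levels} gives the bound $(2pD')^jB^{j+1}\delta$. For $d=\lfloor\log_{p-1}k\rfloor$, the cost is therefore $O(k^Cn^{1/(d+1)})$, with $C$ and the implied constant depending only on $\pi$.
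\end{rem}

\subsection{When $\kappa_\C(k)\le k$}

By (\ref{eq:kappa}), the third assertion follows from the next lemma, which bounds the crossing number and hence the variation.

\begin{lem}
Fix $m$ and $k$, and write $w=w_{m,k}$. There are constants $\gamma_0\le\dots\le\gamma_k$ such that, for $0\le\ell\le k$, every set $Y$ with $w(Y)\le\ell$ has an $\ell$-coloring with crossing number at most $\gamma_\ell$.
\end{lem}
\begin{proof}
We use induction on $\ell$. For $\ell=0$ the set is empty, and we take $\gamma_0=0$. Let $\ell\ge1$. Call a slice $P$ of $Y$ \emph{good} if it is a single point, or if some horizontal line splits it into parts $P^-$ and $P^+$ with $w(P^-)+w(P^+)\le\ell$. In the latter case both terms are positive, so both are at most $\ell-1$. Coloring the two parts by induction with disjoint sets of colors shows that each good slice has an $\ell$-coloring with crossing number at most $\gamma_{\ell-1}$.

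Partition $Y$ into as few good slices $P_1,\dots,P_N$ as possible, and fix a horizontal line. Suppose it splits $Q=P_i\cup P_{i+1}$ into a lower part $Q^-$ and an upper part $Q^+$. Let $a=w(Q^-)$, so $a\in[\ell]$. Since $Q$ is not good, $w(Q^+)\ge\ell+1-a$. By Lemma \ref{lem:basic}(b) and (c), the sets $Q^-$ and $Q^+$ contain $(m,k-1)$-alternations of weights $a$ and $\ell+1-a$.

If $m$ such indices $i$ had the same parity and the same $a$, then these blocks would form an $(m,k)$-alternation of weight $\ell+1$ in $Y$. So the line splits $P_i\cup P_{i+1}$ for at most $2\ell m$ indices. By Lemma \ref{lem:glue}, we may take $\gamma_\ell=(2\ell m+1)\gamma_{\ell-1}+2\ell^2m$.
\end{proof}

\section{The $k$-server problem with one forbidden pattern}

We now prove Theorem \ref{thm:principal} and Corollary \ref{cor:growth}. We need two facts about intervals $H,H'$ of a permutation, both immediate from the definition. If they intersect, then $H\cap H'$ and $H\cup H'$ are intervals. If neither contains the other, then $H\setminus H'$ is an interval.

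For an interval $H$ of $\pi$ with $|H|\ge2$, write $z_H$ for the chain numbers of the subpermutation on $H$. The intervals of that subpermutation are the intervals of $\pi$ inside $H$. So $z_H(t)$ counts those sequences in the definition of $z_\pi(t)$ for which every $I_{j_i}$ lies in $H$. Sorting the sequences by their first term gives
\begin{equation}\label{eq:rec}
z_\pi(t)=\sum_{j=1}^{p-1}z_{I_j}(t-1)\qquad(t\ge1).
\end{equation}
Theorem \ref{thm:principal} follows from the next two lemmas. Each is proved by induction on $t$, for all $\pi$ of length at least two simultaneously.

\subsection{$\kappa_{\Av(\pi)}(t)\ge z_\pi(t)$}

Call a row of blocks \emph{rising} if each block lies below the next one to its right, and \emph{falling} if each lies above the next.

\begin{lem}
For all $m$ and $t$, there is an $(m,t)$-alternation of weight $z_\pi(t)$ that avoids $\pi$.
\end{lem}
\begin{proof}
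If $t=0$ or $p=2$, take a single point. Otherwise we use $p-1$ rows. Each block of row $j$ is an $(m,t-1)$-alternation of weight $z_{I_j}(t-1)$ that avoids the subpermutation on $I_j$. Make row $j$ falling if $j$ occurs to the left of $j+1$ in $\pi$, and rising otherwise. Place the blocks so that their ranges of $x$-coordinates are pairwise disjoint. By (\ref{eq:rec}), the weight is $z_\pi(t)$.

Suppose this set contains a copy of $\pi$, and let $r(v)$ be the row containing the point that represents the value $v$. The map $r:[p]\to[p-1]$ is nondecreasing. Let $j+1$ be the least $v$ with $r(v)<v$. Then $j\ge1$ and $j\le r(j)\le r(j+1)\le j$, so $j$ and $j+1$ are both represented in row $j$. By the direction of this row, they are represented in the same block.

No point outside a block has either coordinate within the range of that block. The values represented in our block thus form an interval of $\pi$, and this interval contains $I_j$. This contradicts the choice of the block.
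\end{proof}

\subsection{$\kappa_{\Av(\pi)}(t)\le z_\pi(t)$}

\begin{lem}
If $m\ge p$, then every $(m,t)$-alternation of weight greater than $z_\pi(t)$ contains $\pi$.
\end{lem}
\begin{proof}
As $z_\pi(t)\ge1$, the alternation is not a single point. So $t\ge1$, and it has rows of weights $\ell_1,\dots,\ell_s$. We first share the values of $\pi$ among the rows according to these weights. Put
\[u_j=z_{I_j}(t-1),\qquad U_v=\sum_{j<v}u_j,\qquad L_i=\ell_1+\dots+\ell_i,\]
with $L_0=0$. Then $U_1=0$ and $U_p=z_\pi(t)<L_s$. Hence the sets
\[W_i=\{v\in[p]:L_{i-1}\le U_v<L_i\}\]
partition $[p]$, in increasing order, into possibly empty sets of consecutive values. For each nonempty $W_i$, let $H_i$ be the smallest interval of $\pi$ containing it.

\begin{claim}
Every block of row $i$ contains the subpermutation on $H_i$.
\end{claim}
\begin{proof}[Proof of the claim]
This is clear if $|W_i|=1$. Let $W_i=\{a,\dots,b\}$ with $a<b$. Consecutive members of $I_a,\dots,I_{b-1}$ intersect, so their union is an interval, and it equals $H_i$. For the same reason, any two consecutive values $v,v+1$ of $H_i$ lie together in some $I_j$ with $a\le j<b$, and then $I_v\subseteq I_j$. It follows that each sequence counted by $z_{H_i}(t-1)$ is counted by one of these $z_{I_j}(t-1)$. This includes the empty sequence when $t=1$. Therefore
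\[z_{H_i}(t-1)\le u_a+\dots+u_{b-1}=U_b-U_a<\ell_i,\]
and the induction hypothesis applies.
\end{proof}

The $H_i$ cover $[p]$. Retain a minimal subfamily that still covers it, so that no retained interval contains another. If $H_i$ and $H_{i'}$ are retained and $i<i'$, then $\min H_i<\min H_{i'}$. Otherwise $H_{i'}$ would contain $W_i$, and hence $H_i$. It follows that also $\max H_i<\max H_{i'}$.

Remove from each retained interval its intersection with the next one. This partitions $[p]$ into intervals $J_i\subseteq H_i$ of $\pi$, whose values increase with $i$. They occupy disjoint ranges of positions, and there are at most $p\le m$ of them. If $J_i$ is the $j$th from the left, use the claim to embed it in the block $A_{ij}$. Together these embeddings form a copy of $\pi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:growth}]
We have $z_\pi(t)\le(p-1)^t$. Equality holds if $\pi$ is simple, as then every $I_j$ is $[p]$. This gives (a).

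For an interval $I$, let $\mu(I)$ be the number of $j$ with $I_j=I$. For $t\ge1$,
\begin{equation}\label{eq:chains}
z_\pi(t)=\sum_{J_1\supsetneq\dots\supsetneq J_r}\ \sum_{\substack{t_1+\dots+t_r=t\\t_1,\dots,t_r\ge1}}\ \prod_{i=1}^r\mu(J_i)^{t_i},
\end{equation}
where the outer sum is over nonempty chains of distinct sets among the $I_j$. Consider the lowest node of the decomposition tree that contains both $j$ and $j+1$. If it comes from a simple permutation of length $q'\ge4$, then $I_j$ is the whole node and $\mu(I_j)=q'-1$. If it is a sum or a skew sum, then $I_j$ is the union of the two children containing $j$ and $j+1$, and $\mu(I_j)=1$.

If $\pi$ is separable, then all these multiplicities are $1$. The nodes belonging to a chain are distinct and lie on a path from the root to a leaf, and the internal nodes of each such path give a chain. So the longest chain has $h$ members. A chain with $r$ members contributes $\binom{t-1}{r-1}$ to (\ref{eq:chains}). Thus $z_\pi(t)=\Theta(t^{h-1})$, which gives (b).

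In case (c), the largest multiplicity is $q-1$. By (\ref{eq:chains}), we have $(q-1)^t\le z_\pi(t)\le(2t)^p(q-1)^t$, and the result follows.
\end{proof}

\section{The $k$-server problem with finitely many forbidden patterns}

To prove Theorem \ref{thm:decide}, we show that it is enough to look at finitely many kinds of alternations.

\begin{dfn}[Regular alternation]
A single point is \emph{regular} and has the trivial \emph{shape}. An alternation with $s\ge2$ rows is \emph{regular} if its blocks occur from left to right in the order $A_{11},A_{21},\dots,A_{s1},A_{12},\dots,A_{sm}$, each row is rising or falling, and the blocks in each row are regular and of a common shape. Its \emph{shape} is the list giving, for each row, its direction and the shape of its blocks.
\end{dfn}

There are finitely many shapes of each weight, and they can be listed. A shape $T$ and an integer $m$ determine a permutation $A(T,m)$.

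\begin{lem}\label{lem:regular}
For all $m,t,\ell$ there is an $M$ such that every $(M,t)$-alternation of weight $\ell$ contains a regular $(m,t)$-alternation of weight $\ell$.
\end{lem}

The difficulty is that the blocks of a row may overlap in height. We will then cut the row in two, and the following claim shows that no weight is lost.

\begin{claim}\label{claim:cut}
Let $A$ be an $(M,t)$-alternation of weight $\ell$, and let $M\ge(\ell+1)M'$. If $A^-$ and $A^+$ are the parts of $A$ below and above a horizontal line missing $A$, then $w_{M',t}(A^-)+w_{M',t}(A^+)\ge\ell$.
\end{claim}
\begin{proof}
This is clear for a single point, and we use induction on $t$. Choose a row $i$ such that all earlier rows are below the line and all later rows are above it. For each block of row $i$ there is an $a\in\{0,\dots,\ell_i\}$ such that its lower and upper parts contain $(M',t-1)$-alternations of weights $a$ and $\ell_i-a$, where weight zero stands for the empty set. Keep $M'$ columns with the same $a$, and shrink the blocks of the other rows by Lemma \ref{lem:basic}(c). We obtain rows of total weight $\ell$, none of them split by the line. On each side, the rows form an alternation, or there is just one row and we take one of its blocks, or there are none.
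\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:regular}]
Fix $m$. The case $t=0$ is trivial, so assume the lemma for $t-1$ and all weights. We first prove the following statement about a single row, by induction on $\ell$.

\medskip\noindent
$(*)$ \emph{Let $M$ be sufficiently large in terms of $\ell$ and $N$. Let $Y_1,\dots,Y_M$ be $(M,t-1)$-alternations of weight $\ell$, each to the left of the next. Then there are a set $J$ of $N$ indices, an integer $q\ge1$, and regular $(m,t-1)$-alternations $Z_{ij}\subseteq Y_j$ for $i\in[q]$ and $j\in J$, with the following properties. Each row $(Z_{ij})_{j\in J}$ has a single shape, is rising or falling, and lies below the next row. The weights of the $q$ shapes sum to $\ell$.}
\medskip

Among any $M$ closed intervals of the real line, at least $\sqrt M$ are pairwise disjoint or at least $\sqrt M$ have a common point. Apply this to the ranges of $y$-coordinates of the $Y_j$.

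Suppose many ranges are disjoint, as they are when $\ell=1$. Find a regular alternation of weight $\ell$ in each of these $Y_j$, and keep those of the most frequent shape. By the Erd\H{o}s--Szekeres theorem on monotone subsequences, $N$ of them form a rising or falling row. So $(*)$ holds with $q=1$.

Otherwise, as the $y$-coordinates are distinct, one horizontal line splits at least $\sqrt M$ of the $Y_j$. Let $M'=\lfloor M/(\ell+1)\rfloor$. Both parts of such a $Y_j$ are nonempty. By Claim \ref{claim:cut}, they contain $(M',t-1)$-alternations of weights $a$ and $\ell-a$ for some $a\in[\ell-1]$. Keep the indices with the most frequent $a$. Apply $(*)$ for weight $a$ to the lower parts, retaining enough indices that we can then apply $(*)$ for weight $\ell-a$ to the upper parts. This proves $(*)$.

Now take an $(M,t)$-alternation of weight $\ell\ge2$. Apply $(*)$ to its rows one after another, each time keeping only the selected columns. There are at most $\ell$ rows, so for large $M$ we can finish with $\ell m$ columns. We then have $s'$ rows of regular blocks, where $2\le s'\le\ell$, with total weight $\ell$. In row $i$, keep only the blocks in columns $i,i+s',\dots,i+(m-1)s'$. The result is regular.
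\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decide}]
Let $\mathcal T$ be the finite set of shapes of regular $(m,t)$-alternations of weight $k+1$, which does not depend on $m$. Note that $A(T,m+1)$ contains $A(T,m)$. By Lemma \ref{lem:regular} and the pigeonhole principle, $\kappa_\C(t)>k$ if and only if some $T\in\mathcal T$ has $A(T,m)\in\C$ for all $m$.

Let $b$ be a positive integer at least the length of every forbidden pattern. For $m\ge b$, any set of at most $b$ points of $A(T,m)$ lies in a copy of $A(T,b)$. To see this, choose $b$ columns containing the points and argue inductively in each block. So the condition on $T$ holds exactly when $A(T,b)$ avoids every forbidden pattern. The algorithm checks this for $t=1,\dots,k$ and applies Theorem \ref{thm:main}.
\end{proof}

\section{Short tours for a general class}

It remains to prove Theorem \ref{thm:tsp}. For $\tau\in\{132,213,231,312\}$, let $a_\tau(Y)$ be the largest $a\ge0$ such that $Y$ contains every permutation in $\Av(\tau)$ of length at most $a$. The \emph{rank} of $Y$ is the sum of these four numbers. If (i) holds, then $\C$ omits a member of each of the four classes, so the sets in $\C$ have bounded rank.

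\subsection{When $\C$ contains none of the four classes}

\begin{lem}\label{lem:rank}
Every point set of rank at most $r$ has a $(4^r-1)$-coloring with crossing number at most $7\cdot9^r$.
\end{lem}
\begin{proof}
Put $K_r=4^r-1$, $\gamma_0=0$, and $\gamma_r=9\gamma_{r-1}+8\cdot4^r$. Summing a geometric series gives $\gamma_r\le7\cdot9^r$. We find a $K_r$-coloring with crossing number at most $\gamma_r$ by induction on $r$. The empty set is the only set of rank $0$, and it needs no colors.

Let $Y$ be nonempty of rank at most $r$. Call a subset $H\subseteq Y$ \emph{heavy} if $a_\tau(H)=a_\tau(Y)$ for all four $\tau$, and \emph{light} otherwise. Heavy sets are nonempty, and light sets have rank at most $r-1$.

\begin{claim}\label{claim:four}
$Y$ contains no configuration of any of the forms
\[1\ominus(H\oplus H'),\qquad(H\ominus H')\oplus1,\qquad(H\oplus H')\ominus1,\qquad1\oplus(H\ominus H'),\]
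where $H$ and $H'$ are heavy and $1$ denotes a single point.
\end{claim}
\begin{proof}[Proof of the claim]
Let $a=a_{231}(Y)$, and let $\rho\in\Av(231)$ have length $a+1$. The entries to the left of its maximum are smaller than those to the right. So $\rho=\alpha\oplus(1\ominus\beta)$, where $\alpha$ or $\beta$ may be empty.

Suppose the first configuration occurs. If $\alpha$ is empty, then we find $\rho$ by using the single point and a copy of $\beta$ in $H$. If not, then $\alpha$ and $1\ominus\beta$ both have length at most $a$, and we find them in $H$ and $H'$. Thus $a_{231}(Y)\ge a+1$, a contradiction. The other three configurations are reflections of the first, and are excluded in the same way using $132$, $312$, and $213$, respectively.
\end{proof}

Call a slice of $Y$ \emph{good} if it does not contain four heavy sets, each lying below the next. Single points are good. Given a good slice, do the following as long as the remaining set is heavy: remove the smallest heavy set that consists of its lowest points. This happens at most three times, and each removed set becomes light when its top point is deleted. So a good slice is a union of at most four light sets and three single points, with pairwise disjoint ranges of heights. By induction it has a coloring with $4K_{r-1}+3=K_r$ colors and crossing number at most $\gamma_{r-1}$.

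Partition $Y$ into as few good slices $P_1,\dots,P_N$ as possible. By Lemma \ref{lem:glue}, it suffices to show that a horizontal line splits $P_i\cup P_{i+1}$ for at most eight indices $i$. Suppose not. Five of these indices have the same parity, and they give disjoint slices $Q_1,\dots,Q_5$, from left to right. Each is split by the line, and none is good.

Each $Q_i$ contains four heavy sets lying one below another. The line splits at most one of them, so two lie on the same side of it. For two of $Q_2,Q_3,Q_4$ this side is the same. We thus have heavy sets $H_1$ below $H_2$ in one slice, and $H_1'$ below $H_2'$ in a later slice, all on one side of the line. If the top point of $H_1$ is lower than that of $H_1'$, then $H_1$ is below $H_2'$. Otherwise $H_1'$ is below $H_2$. So we have a sum $H_1\oplus H_2'$ or a skew sum $H_2\ominus H_1'$.

Both $Q_1$ and $Q_5$ have a point on the other side of the line. If the heavy sets are below the line, add the point of $Q_1$ in the case of a sum, and the point of $Q_5$ in the case of a skew sum. If they are above the line, make the opposite choice. In each case we obtain a configuration excluded by Claim \ref{claim:four}.
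\end{proof}

\begin{proof}[Proof that (i) implies (ii) and (iii)]
Let $r$ bound the rank in $\C$. Lemma \ref{lem:rank} gives (iii) with $k=4^r$. For a set in $[0,1]^2$, it gives at most $4^r$ paths running from left to right that cover the set. Their total horizontal length is at most $4^r$, and their total vertical length is at most $7\cdot9^r$. Joining them into a tour adds at most $\sqrt2\cdot4^r$. Hence $\TSP(\C,n)\le10\cdot9^r$.
\end{proof}

\subsection{When $\C$ contains one of the four classes}

For each of the four patterns $\tau$, we have $z_\tau(t)=t+1$. By Theorems \ref{thm:main} and \ref{thm:principal}, $\OPT_k(\C,n)=\Omega(n^{1/k})$ for every $k$, so (iii) fails. The following lemma shows that $\TSP(\C,n)=\Theta(\log n)$, and so completes the proof of Theorem \ref{thm:tsp}. These logarithmic bounds are from \cite{BKO}, and we include short proofs. The first uses a count of dyadic squares as in \cite{FW}.

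\begin{lem}
For every $\pi$ of length at least two, $\TSP(\Av(\pi),n)=O(\log n)$. For $\tau\in\{132,213,231,312\}$, $\TSP(\Av(\tau),n)=\Omega(\log n)$.
\end{lem}
\begin{proof}
Let $h=\lceil\log_2n\rceil$. By Theorem \ref{thm:MT}, a set avoiding $\pi$ meets at most $c(\pi)2^j$ cells of the dyadic partition of $[0,1]^2$ into squares of side $2^{-j}$. For $1\le j\le h$, join the center of each such square to the center of its parent. Join each point to the center of its square of side $2^{-h}$. This is a tree of length at most $c(\pi)h+1$, and walking around it gives a tour of at most twice that length.

For the lower bound, we may assume by reflection that $\tau=231$. Let $h=\lfloor\log_2n\rfloor$. For each $0\le j<h$ and each dyadic interval $[a,b]\subseteq[0,1]$ of length $2^{-j}$, take the point $(a,b)$. It has distance at least $2^{-j-1}/\sqrt2$ from every other point, so every tour has length at least $h/(2\sqrt2)$. Now move this point to $(a+j\eta,b-j\eta)$. For small $\eta>0$, no two points share a coordinate, every tour has length at least $h/3$, and any two of the corresponding intervals are disjoint or strictly nested. A copy of $231$ would give an interval contained in each of two disjoint intervals, so the set avoids $231$.
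\end{proof}

\end{document}
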